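\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}

\title{Percolation Inequalities and a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gladkov's inequality states that $\P(abc)^2\le 8\,\P(ab)\P(ac)\P(bc)$ for the connection probabilities of any three vertices in Bernoulli bond percolation. We lower the constant from $8$ to $7/4$ on every graph. This is also below the constant $2$ known for three vertices on one face of a planar graph. The proof is a maximum principle in the space of edge probabilities. The same principle proves a conjecture of Gladkov and Zimin, with a rate that is optimal up to a constant factor.
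\end{abstract}

\section{Introduction}

In critical percolation in low dimensions, the probability that three distant points lie in one cluster is expected to be comparable to the square root of the product of the three pairwise connection probabilities. The predicted limit of the ratio is the Delfino--Viti constant $1.022\ldots$ in the plane \cite{DV}, and $1.02992\ldots$ on the boundary of the half-plane \cite{SKZ}.

Gladkov \cite{Gl} discovered that the upper bound in this relation needs no geometry. Using decision tree versions of the Harris--Kleitman and van den Berg--Kesten inequalities, he proved that
\begin{equation}\label{eq:C}
\P(abc)^2\le C\,\P(ab)\P(ac)\P(bc)
\end{equation}
holds with $C=8$ on every graph, and with $C=2$ when the graph is planar and $a,b,c$ lie on one face. Here $abc$ is the event that $a$, $b$ and $c$ are in one cluster, and similarly for $ab$. Hutchcroft applied \eqref{eq:C} to critical long-range percolation \cite{H1} and extended it to more than three points \cite[Theorem~II.3.1]{H2}. As far as we know, the constants $8$ and $2$ have not been improved; the recent paper \cite{BH}, for example, quotes the inequality with $C=8$.

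Sections~\ref{sec:notation}--\ref{sec:max} set up our method. In Section~\ref{sec:notation} we describe the connections between three vertices by four logarithmic coordinates. In Section~\ref{sec:edge} we use the inequality of van den Berg, H\"aggstr\"om and Kahn (BHK) \cite{BHK} to control how these coordinates move when one edge probability changes. Section~\ref{sec:max} turns this control into a maximum principle.

Our main result is proved in Section~\ref{sec:DV}. From now on $G=(V,E)$ is a finite or countable graph, and under $\P$ its edges are open independently, with arbitrary probabilities $p_e\in[0,1]$.

\begin{theorem}[see Theorem~\ref{thm:full}]\label{thm:main}
For any distinct vertices $a$, $b$, $c$ of $G$,
\begin{equation}\label{eq:main}
\P(abc)^2\le \frac74\,\P(ab)\P(ac)\P(bc).
\end{equation}
\end{theorem}

The general bound on the Delfino--Viti ratio thus drops from $\sqrt8\approx2.83$ to $\sqrt7/2\approx1.32$. We do not determine the optimal constant in \eqref{eq:C}. It is larger than $1$, since a triangle with all $p_e=1/2$ requires $C\ge128/125$.

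In Section~\ref{sec:conj} we consider the case where the event $ab|c$, that $a$ is connected to $b$ but not to $c$, is unlikely. Gladkov and Zimin \cite{GZ} conjectured that the left side of \eqref{eq:conj} below is then small, uniformly over all graphs. This is Conjecture~10.1 in \cite{Gl}, where a weaker statement is proved as Theorem~1.3.

\begin{theorem}[cf.\ {\cite[Conj.~10.1]{Gl}}]\label{thm:conj}
Let $\delta=\P(ab|c)$. Then
\begin{equation}\label{eq:conj}
\P(abc)\P(a|b|c)-\P(ac|b)\P(a|bc)\le 5\delta\Big(1+\log\frac1\delta\Big),
\end{equation}
where bars separate different clusters and the right side is $0$ for $\delta=0$. The order $\delta\log(1/\delta)$ cannot be improved as $\delta\to0$.
\end{theorem}

The example that shows optimality is the one Gladkov, Pak and Zimin used in their disproof of the bunkbed conjecture \cite{GPZ}.

\section{Definitions and notation}\label{sec:notation}

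Fix distinct vertices $a,b,c$. As in \cite{GZ,Gl}, we write $xy$ for the event that $x$ and $y$ are joined by an open path and $x|y$ for its complement. The five events $abc$, $ab|c$, $ac|b$, $a|bc$, $a|b|c$ record the partition of $\{a,b,c\}$ into clusters.

The probabilities of these five events are affine functions of $\P(ab)$, $\P(ac)$, $\P(bc)$ and $\P(abc)$, so they converge along any exhaustion of $G$ by finite subgraphs. It therefore suffices to prove our theorems for finite $G$.

\begin{definition}\label{def:state}
Let $I_a=a|b\cap a|c$, and define $I_b$ and $I_c$ in the same way. Put
\[
q_0=\P(a|b|c),\qquad q_a=\P(I_a),\qquad q_b=\P(I_b),\qquad q_c=\P(I_c).
\]
If $q_0>0$, the \emph{state} of the percolation is the vector $(H,u,v,w)$, where
\[
H=\log\frac{q_0^2}{q_aq_bq_c},\qquad u=\log\frac{q_a}{q_0},\qquad v=\log\frac{q_b}{q_0},\qquad w=\log\frac{q_c}{q_0}.
\]
We also write $n=H+u+v+w=\log(1/q_0)$.
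\end{definition}

The numbers $u,v,w$ are nonnegative, while $H$ can have either sign.

\begin{example}
Join the pairs $\{b,c\}$, $\{a,c\}$, $\{a,b\}$ by edges that are closed with probabilities $e^{-u}$, $e^{-v}$, $e^{-w}$. Add an independent hyperedge $\{a,b,c\}$ that is closed with probability $e^{-H}$. This model has state $(H,u,v,w)$. So an upper bound on $H$ limits how well bond percolation can imitate a hyperedge, which is the question studied in \cite{GZ}.
\end{example}

\section{Changing one edge via the BHK inequality}\label{sec:edge}

In this section $G$ is finite and $q_0>0$. We write $\P_D$ for $\P$ conditioned on an event $D$. For $S\subseteq V$, let $C_S$ be the set of edges that lie on open paths starting in $S$. The following theorem is the only external result used in our proofs.

\begin{theorem}[{\cite[Theorems~1.5 and~2.1]{BHK}}]\label{thm:BHK}
Let $S,T\subseteq V$ be disjoint, let $D$ be the event that no open path joins $S$ to $T$, and assume $\P(D)>0$. If $f$ and $g$ are functions of $(C_S,C_T)$, both nondecreasing in $C_S$ and nonincreasing in $C_T$, then their covariance under $\P_D$ is nonnegative.
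\end{theorem}

For any vertex $d$, define
\[
r_0=\P_{a|b|c}(db\cup dc),\qquad r_a=\P_{I_a}(db\cup dc),\qquad r_b=\P_{I_b}(db),\qquad r_c=\P_{I_c}(dc).
\]
Kozma and Nitzan \cite{KN} compare such conditional probabilities by means of Theorem~\ref{thm:BHK}. We include the short argument for the case we need.

\begin{lemma}\label{lm:rates}
One has $r_b+r_c\le r_0\le r_a$.
\end{lemma}

\begin{proof}
The events $db\cup dc$ and $bc$ are increasing in $C_{\{b,c\}}$, so they are nonnegatively correlated under $\P_{I_a}$. Since $a|b|c=I_a\setminus bc$, this gives $r_0\le r_a$.

The event $db$ is increasing in $C_{\{b\}}$ and the event $a|c$ is decreasing in $C_{\{a,c\}}$, so they are nonnegatively correlated under $\P_{I_b}$. Hence $r_b\le\P_{a|b|c}(db)$, and likewise $r_c\le\P_{a|b|c}(dc)$. On $a|b|c$ the events $db$ and $dc$ are disjoint, so these two bounds add up to $r_0$.
\end{proof}

Call an edge $e$ \emph{active at $a$} if $0<p_e<1$ and one of its ends is joined to $a$ by a path, possibly empty, of edges with probability $1$.

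\begin{definition}\label{def:curve}
An \emph{$a$-curve} is a smooth curve $s\mapsto(H,u,v,w)\in\mathbb R^4$, defined near $s=0$, along which
\begin{gather}
\dot u\le0,\qquad \dot v\ge0,\qquad \dot w\ge0,\qquad -\dot v-\dot w\le \dot H+\dot u\le0,\label{eq:first}\\
\ddot u=-\dot u^2,\qquad \ddot v=-\dot v^2,\qquad \ddot w=-\dot w^2,\qquad \ddot H\ge\dot u^2-2\dot v\dot w.\label{eq:second}
\end{gather}
It passes \emph{through} its value at $s=0$. It is \emph{regular} if $(\dot u,\dot v,\dot w)\ne(0,0,0)$ at $s=0$. Exchanging $u$ with $v$, or $u$ with $w$, defines $b$-curves and $c$-curves.
\end{definition}

These conditions are preserved when the curve is translated in $\mathbb R^4$ and when $s$ is multiplied by a positive constant.

\begin{lemma}\label{lm:curve}
Let $e$ be active at $a$. As $p_e$ varies near its given value $p_e^*$, the state traces an $a$-curve in the parameter $s=(p_e-p_e^*)/q_0(p_e)$. If this curve is not regular, then $q_0,q_a,q_b,q_c$ do not depend on $p_e\in[0,1]$.
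\end{lemma}

\begin{proof}
One end of $e$ is almost surely connected to $a$. Let $d$ be the other end. For a decreasing event $D$, the quantity $-(1-p_e)\,\partial\P(D)/\partial p_e$ is the probability that $D$ occurs and is destroyed by opening $e$. Opening $e$ merges the clusters of $a$ and $d$. This destroys $a|b|c$, or $I_a$, exactly on $db\cup dc$. It destroys $I_b$ exactly on $db$, and $I_c$ exactly on $dc$. Therefore
\[
(1-p_e)\frac{\partial}{\partial p_e}(n,u,v,w)=(r_0,\ r_0-r_a,\ r_0-r_b,\ r_0-r_c).
\]
Since $q_0$ is affine in $p_e$, we have $ds/dp_e=q_0(p_e^*)/q_0(p_e)^2>0$. Lemma~\ref{lm:rates} now gives $\dot u\le0$, $\dot v,\dot w\ge0$ and $0\le\dot n\le\dot v+\dot w$. This is \eqref{eq:first}.

Every affine function of $p_e$ is a linear combination of $q_0$ and $p_e-p_e^*$, so its quotient by $q_0$ is affine in $s$. In particular $e^n$, $e^u$, $e^v$ and $e^w$ are affine in $s$. This gives the three equalities in \eqref{eq:second}, and also $\ddot n=-\dot n^2$. Hence
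\[
\ddot H=\dot u^2+\dot v^2+\dot w^2-\dot n^2\ge\dot u^2-2\dot v\dot w.
\]
Finally, if $\dot u=\dot v=\dot w=0$ at $s=0$, then $\dot n=0$ there too. The affine functions $q_0,q_a,q_b,q_c$ of $p_e$ then have zero slope.
\end{proof}

\section{Maximum principle}\label{sec:max}

Arguing by convexity one edge at a time is familiar from the inductive proof of the Harris--Kleitman inequality; see \cite{GFKG} and \cite[Section~8]{Gl} for related inductions. Looking for a function that is convex in all permitted directions is the idea of the Bellman function method for martingales \cite{Bur}. In our version, the state decides at which of the three vertices an edge is changed. We first need a crude bound to ensure compactness.

\begin{lemma}\label{lm:crude}
If $G$ is finite and $q_0>0$, then $H\le2|V|\log3$.
\end{lemma}

\begin{proof}
Consider the partitions $V=V_a\sqcup V_b\sqcup V_c$ with $a\in V_a$, $b\in V_b$, $c\in V_c$. Let $k_{ab}$ be the probability that all edges between $V_a$ and $V_b$ are closed, and define $k_{ac}$, $k_{bc}$ similarly. By the union bound, some partition satisfies $q_0\le3^{|V|}k_{ab}k_{ac}k_{bc}$. For this partition $q_a\ge k_{ab}k_{ac}$, $q_b\ge k_{ab}k_{bc}$ and $q_c\ge k_{ac}k_{bc}$. So $q_0^2\le3^{2|V|}q_aq_bq_c$.
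\end{proof}

\begin{mainlemma}\label{lm:max}
Let $\eps>0$, and let $\Psi(H,u,v,w)$ be a continuous function on $(0,\infty)^4$ with the following properties.
\begin{enumerate}
\item[(i)] For all $K,\theta>0$, the set $\{\Psi\ge\theta,\ H\le K,\ \min(u,v,w)\ge\eps\}$ is compact.
\item[(ii)] For every point $z$ with $\Psi(z)>0$ there is $i\in\{a,b,c\}$ such that, along every regular $i$-curve through $z$, the function $\Psi$ fails to have a local maximum at $s=0$.
\end{enumerate}
Then $\Psi(H,u+\eps,v+\eps,w+\eps)\le0$ for every percolation on a finite graph with $q_0>0$ and $H>0$.
\end{mainlemma}

\begin{proof}
Fix the graph. For $p\in[0,1]^E$ with $q_0>0$, put $z(p)=(H,u+\eps,v+\eps,w+\eps)$. Suppose that $\Psi(z(p))=\theta>0$ for some $p$ with $H>0$. Let $Z$ be the compact set in (i), with this $\theta$ and $K=2|V|\log3$.

Since $Z$ is bounded and $q_0=e^{-n}$, the function $q_0$ is bounded away from $0$ on $z^{-1}(Z)$. So $z^{-1}(Z)$ is compact. By Lemma~\ref{lm:crude}, it contains every $p$ with $q_0>0$, $H>0$ and $\Psi(z(p))\ge\theta$. Hence $\Psi(z(p))$ attains a positive maximum on $\{p: q_0>0,\ H>0\}$. Choose a maximizer $p^*$ with the fewest coordinates in $(0,1)$. After relabeling, we may assume that (ii) holds at $z(p^*)$ with $i=a$.

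Suppose no edge is active at $a$. Then the cluster of $a$ is deterministic, and it avoids $b$ and $c$ because $q_0>0$. This gives $q_a=1$ and $q_b=q_c=q_0$, so $H=0$, a contradiction.

So some edge $e$ is active at $a$. By Lemma~\ref{lm:curve}, varying $p_e$ gives an $a$-curve through $z(p^*)$. This curve is regular, since otherwise setting $p_e=0$ would give a maximizer with fewer coordinates in $(0,1)$. But $\Psi$ has a local maximum at $s=0$ along it, which contradicts (ii).
\end{proof}

\section[Bound on the Delfino--Viti ratio]{The Delfino--Viti ratio is at most $\sqrt7/2$ on every graph}\label{sec:DV}

We derive Theorem~\ref{thm:main} from an inequality of the same shape for the state.

\begin{theorem}[cf.\ Theorem~\ref{thm:main}]\label{thm:full}
If $q_0>0$ and $H>0$, then
\begin{equation}\label{eq:full}
H^2\le\frac74\,uvw.
\end{equation}
\end{theorem}

We will apply Main Lemma~\ref{lm:max} to the logarithm of the ratio of the two sides, plus a correction built from
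\[
\varphi(x)=\frac{x+x^2}{7}.
\]
Condition (ii) will reduce to the following elementary inequality, proved in Section~\ref{sec:elementary}.

\begin{lemma}\label{lm:elementary}
For $0<x\le y$, put
\begin{equation}\label{eq:abg}
\alpha=1+x\varphi'(x),\qquad \beta=2+2y\varphi'(y),\qquad \gamma=\alpha+\beta-1,\qquad \mu=\frac{\gamma+\alpha x}{\beta}.
\end{equation}
With $\alpha'=d\alpha/dx$, put
\[
A=\beta\mu^2+\alpha x^2-\gamma+x\alpha'\cdot(1+x)^2,\qquad D=(2\gamma-\beta y)\mu-\beta y^2.
\]
Then $A>0$ and
\begin{equation}\label{eq:elementary}
\frac A\mu\ge\frac47\,x\,e^{\varphi(x)+2\varphi(y)}D.
\end{equation}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:full}}

\emph{Step 1: the function $\Psi$.} For $x,g>0$, define
\[
\chi(x,g)=\begin{cases}
\varphi(x)+2\varphi(y),\ \text{ where } y=\sqrt{g^3/x}, & \text{if } x\le g,\\
3\varphi(g), & \text{if } x\ge g.
\end{cases}
\]
In the first case $y\ge x$, and
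\[
x\,\partial_x\chi=x\varphi'(x)-y\varphi'(y)\le0,\qquad g\,\partial_g\chi=3y\varphi'(y).
\]
At $x=g$ these derivatives agree with those of the second case. So $\chi$ is continuously differentiable and nonincreasing in $x$. Let
\[
\Psi(H,u,v,w)=\log\frac{4H^2}{7uvw}+\chi\Big(\frac{H}{\max(u,v,w)},\ \frac{H}{(uvw)^{1/3}}\Big).
\]
This function is symmetric in $u,v,w$. In the region $u\ge\max(v,w)$ it coincides with the smooth function
\begin{equation}\label{eq:F}
F=\log\frac{4H^2}{7um^2}+\varphi(x)+2\varphi(y),\qquad\text{where}\quad m=\sqrt{vw},\quad x=\frac Hu,\quad y=\frac Hm.
\end{equation}

If $H\le K$ and $u,v,w\ge\eps$, then the term $\chi$ is at most $3\varphi(K/\eps)$. In this range $\Psi\ge0$ implies $uvw\le e^{3\varphi(K/\eps)}H^2$. This bounds $u,v,w$ from above and bounds $H$ away from $0$. So condition (i) holds for every $\eps>0$.

To check (ii), take a point $z$ with $\Psi(z)>0$. By symmetry we may assume $u\ge\max(v,w)$ at $z$, so that $x\le y$. Suppose, for a contradiction, that $\Psi$ has a local maximum at $s=0$ along a regular $a$-curve through $z$.

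\medskip\noindent
\emph{Step 2: passing from $\Psi$ to $F$.} Let $\widetilde\Psi$ be defined like $\Psi$, with $u$ in place of $\max(u,v,w)$. It is continuously differentiable, and $\widetilde\Psi\le\Psi$ with equality at $z$. So $\widetilde\Psi$ also has a local maximum at $s=0$, and its derivative vanishes there.

By \eqref{eq:first}, the inequality $u\ge\max(v,w)$ persists for $s\le0$. Hence $F=\widetilde\Psi$ for $s\le0$. Since $F$ is smooth, this one-sided information gives
\begin{equation}\label{eq:crit}
\dot F=0\qquad\text{and}\qquad\ddot F\le0\qquad\text{at } s=0.
\end{equation}
All quantities below are evaluated at $s=0$, and $\alpha,\beta,\gamma,\mu$ are given by \eqref{eq:abg}.

\medskip\noindent
\emph{Step 3: the first derivative.} Put $h=\dot H/H$, $k=-\dot u/u$ and $\ell=\dot m/m$. Then $\dot x/x=h+k$ and $\dot y/y=h-\ell$, so
\begin{equation}\label{eq:Fdot}
\dot F=\gamma h+\alpha k-\beta\ell.
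\end{equation}
By \eqref{eq:first} we have $\ell\ge0$ and $xh\le k$. If $\ell=0$, then $\dot v=\dot w=0$, and \eqref{eq:first} and regularity give $\dot H=-\dot u>0$. This makes $\dot F>0$, contrary to \eqref{eq:crit}.

So $\ell>0$, and we may rescale $s$ to make $\ell=\mu$. Then $\dot F=0$ reads $\gamma h+\alpha k=\gamma+\alpha x$, which means that
\[
h=1-\alpha t,\qquad k=x+\gamma t
\]
for some real $t$. The condition $xh\le k$ forces $t\ge0$. Since $\gamma>\alpha>0$, we get
\begin{equation}\label{eq:hk}
\begin{gathered}
\dot u^2=u^2k^2\ge H^2,\qquad h+k\ge1+x,\\
\alpha k^2-\gamma h^2=\alpha x^2-\gamma+2\alpha\gamma(1+x)t+\alpha\gamma(\gamma-\alpha)t^2\ge\alpha x^2-\gamma.
\end{gathered}
\end{equation}

\medskip\noindent
\emph{Step 4: the second derivative.} By \eqref{eq:second} and the AM--GM inequality,
\begin{equation}\label{eq:m}
\dot m=\frac m2\Big(\frac{\dot v}{v}+\frac{\dot w}{w}\Big)\ge\sqrt{\dot v\dot w},\qquad
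\ddot m=-\frac m4\Big(\frac{\dot v}{v}-\frac{\dot w}{w}\Big)^2-\frac m2\Big(\frac{\dot v^2}{v}+\frac{\dot w^2}{w}\Big)\le-\dot v\dot w.
\end{equation}
Differentiating \eqref{eq:Fdot}, with $\beta'=d\beta/dy$, we obtain
\[
\ddot F=\gamma\Big(\frac{\ddot H}{H}-h^2\Big)+\alpha\Big(k^2-\frac{\ddot u}{u}\Big)+\beta\Big(\mu^2-\frac{\ddot m}{m}\Big)+x\alpha'\cdot(h+k)^2+y\beta'\cdot(h-\mu)^2.
\]
The last term is nonnegative and we drop it. Using \eqref{eq:second}, \eqref{eq:m} and then \eqref{eq:hk},
\begin{align*}
\ddot F&\ge\beta\mu^2+\alpha k^2-\gamma h^2+x\alpha'\cdot(h+k)^2+(\gamma+\alpha x)\frac{\dot u^2}{H}-(2\gamma-\beta y)\frac{\dot v\dot w}{H}\\
&\ge A+\beta\mu H-(2\gamma-\beta y)\frac{\dot v\dot w}{H}.
\end{align*}
If $2\gamma\le\beta y$, this is positive. Otherwise we use $\dot v\dot w\le\mu^2m^2$ and $H=y^2m^2/H$ to get
\[
\ddot F\ge A-\frac{m^2}{H}\,\mu D.
\]
If $D\le0$, this is again positive. For $D>0$, note that by \eqref{eq:F} the assumption $\Psi(z)>0$ says
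\[
\frac{m^2}{H}<\frac47\,x\,e^{\varphi(x)+2\varphi(y)},
\]
so $\ddot F>0$ by \eqref{eq:elementary}. Each case contradicts \eqref{eq:crit}, and (ii) follows.

Since $\chi\ge0$, Main Lemma~\ref{lm:max} yields $H^2\le\frac74(u+\eps)(v+\eps)(w+\eps)$. Letting $\eps\to0$ proves \eqref{eq:full}.
\qed

\subsection{Proof of Lemma~\ref{lm:elementary}}\label{sec:elementary}

Put
\[
\sigma=\alpha-1=\frac{x+2x^2}{7},\qquad \rho=\alpha(1+x)-1=\frac{8x+3x^2+2x^3}{7}.
\]
Then $\mu=1+\rho/\beta$ and $A=A_0+\rho^2/\beta$, where
\[
A_0=(\alpha+x\alpha')(1+x)^2-1=\frac{16x+17x^2+14x^3+6x^4}{7}.
\]
In particular $A>0$.

\medskip\noindent
\emph{Step 1: reduction to $y=x$.} Fix $x$. Since $A_0>\rho$, the left side $A/\mu=(\beta A_0+\rho^2)/(\beta+\rho)$ of \eqref{eq:elementary} increases with $\beta$, and hence with $y$. We claim that the right side decreases for $y\ge x$. In terms of the operator $L=\partial_y+\frac27(1+2y)$, the claim is $LD\le0$. Write $D=D_1+D_2$, where
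\[
D_1=\beta(2-y-y^2),\qquad D_2=\rho(2-y)+2\sigma+\frac{2\sigma\rho}{\beta}.
\]
From $\beta\ge2$ and $\beta'=\frac27(1+4y)$ we get
\begin{equation}\label{eq:D1}
LD_1=-\frac\beta7(1+2y)(3+2y+2y^2)+\frac27(1+4y)(2-y-y^2)\le-\frac27(1+y+11y^2+8y^3).
\end{equation}
Next, we have
\[
7(\rho-4\sigma)=x(4-5x+2x^2)\ge0,\qquad 7(\alpha x-2\sigma)=x(5-3x+2x^2)\ge0.
\]
Together with $\beta\ge2\alpha$, these give $2\sigma\le\rho/2$ and $2\sigma/\beta\le y/2$. So $D_2\le\rho(5-y)/2$. Also $\partial_yD_2\le-\rho$, and therefore
\[
LD_2\le\frac\rho7\big((1+2y)(5-y)-7\big)=\frac\rho7(9y-2-2y^2).
\]
For $y\ge9/2$ this is negative. For $y\le9/2$ we have $\rho\le(8y+12y^2)/7$ and $9y-2-2y^2\le5y$, so $LD_2\le(40y^2+60y^3)/49$. In both cases \eqref{eq:D1} gives $LD<0$, as claimed.

\medskip\noindent
\emph{Step 2: the case $y=x$.} Now $\beta=2\alpha$ and $2\gamma-\beta y=\frac27(14-4x+5x^2-2x^3)$. Substitution gives
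\[
\mu=\frac{N}{14\alpha},\qquad A=\frac{xR}{98\alpha},\qquad D=\frac{Q}{49\alpha},
\]
where
\begin{align*}
N&=14+10x+7x^2+2x^3,\\
R&=224+334x+342x^2+221x^3+80x^4+28x^5,\\
Q&=196+84x+30x^2-6x^3-51x^4-12x^5-12x^6.
\end{align*}
So \eqref{eq:elementary} becomes $Xe^{-3\varphi(x)}\ge Y$, with $X=49\alpha R$ and $Y=4NQ$. The coefficients of these two polynomials are as follows.
\begin{center}\small
$\begin{array}{c|rrrrrrrrrr}
 &1&x&x^2&x^3&x^4&x^5&x^6&x^7&x^8&x^9\\ \hline
X&10976&17934&22232&17899&10255&5026&1316&392&0&0\\
Y&10976&12544&10528&4784&-1584&-2640&-2628&-1224&-432&-96
\end{array}$
\end{center}
For $t\ge0$ one has $e^{-t}\ge(2-t)/(2+t)$, which is a restatement of $\tanh(t/2)\le t/2$. As $X>0$, it remains to show that the polynomial
\begin{align*}
&(14-3x-3x^2)X-(14+3x+3x^2)Y\\
&\qquad=9604x+6566x^2-6104x^3-583x^4+13262x^5+22045x^6\\
&\qquad\qquad+19402x^7+12480x^8+5136x^9+1584x^{10}+288x^{11}
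\end{align*}
is nonnegative for $x>0$. Both $x^3$ and $x^4$ are at most $x+x^5$, so the two negative terms have total size at most $6687(x+x^5)$. This is less than $9604x+13262x^5$.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume $\P(abc)>0$. Attach new vertices $a',b',c'$ to $a,b,c$ respectively, each by one edge with probability $\eta$. Then $\P(a'b'c')=\eta^3\P(abc)$ and $\P(a'b')=\eta^2\P(ab)$, and similarly for the other pairs. By inclusion--exclusion, the triple $a',b',c'$ has
\begin{align*}
q_0&=1-\eta^2\big(\P(ab)+\P(ac)+\P(bc)\big)+2\eta^3\P(abc),\\
q_{a'}&=1-\eta^2\big(\P(ab)+\P(ac)\big)+\eta^3\P(abc),
\end{align*}
with symmetric formulas for $q_{b'}$ and $q_{c'}$. As $\eta\to0$, its state therefore satisfies
\[
H=\eta^3\P(abc)+O(\eta^4),\qquad (u,v,w)=\eta^2\big(\P(bc),\P(ac),\P(ab)\big)+O(\eta^3).
\]
For small $\eta$, Theorem~\ref{thm:full} applies. Dividing \eqref{eq:full} by $\eta^6$ and letting $\eta\to0$ gives \eqref{eq:main}.
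\qed

\subsection{Implications}

Let $\alpha_3$ be the supremum of $\min\big(\P(abc),\P(a|b|c)\big)$ over all bond percolations. The bound $\alpha_3>0.29065$ is given in \cite{GZ}, and an upper bound of about $0.356$ in \cite[Section~7.3]{Gl}. Theorem~\ref{thm:full} lowers the latter to $1/3$.

\begin{corollary}
On every graph, $\min\big(\P(abc),\P(a|b|c)\big)<1/3$.
\end{corollary}

\begin{proof}
Suppose both probabilities are at least $1/3$. Then $1/3\le q_0\le2/3$ and
\[
q_a+q_b+q_c=1+2q_0-\P(abc)\le\tfrac23+2q_0\le4q_0.
\]
The AM--GM inequality gives $u+v+w\le3\log(4/3)$, and then $\frac74uvw\le\frac74\log^3(4/3)<0.043$. It also gives
\[
H\ge\log\frac{27q_0^2}{(2/3+2q_0)^3}\ge\log\frac{81}{64}>0.23,
\]
because the first fraction increases on $[1/3,2/3]$. So $H^2>0.052$, contradicting \eqref{eq:full}.
\end{proof}

\section[Proof of the Gladkov--Zimin conjecture]{Proof of Theorem~\ref{thm:conj}}\label{sec:conj}

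\subsection{The upper bound}

For small $w$ we need a different estimate of $H$. Let
\[
\psi(w)=4\big((1+w)\log(1+w)-w\log w\big),\qquad\psi(0)=0.
\]
This function is continuous and increasing on $[0,\infty)$.

\begin{lemma}\label{lm:entropy}
If $q_0>0$, then $H\le vw+\psi(w)$.
\end{lemma}

\begin{proof}
We may assume $H>0$. We apply Main Lemma~\ref{lm:max} to $\Psi=H-vw-\psi(w)-\eps u$. On the set in (i) we have $H\ge\theta$ and $u,v,w\le K/\eps$, so this set is compact.

For (ii), note that
\[
\psi'(w)-\psi''(w)=4\log\Big(1+\frac1w\Big)+\frac{4}{w(1+w)}\ge\frac4{1+w}+\frac{4}{w(1+w)}=\frac4w.
\]
By \eqref{eq:second}, along any regular $a$-curve in $(0,\infty)^4$ we have, at $s=0$,
\[
\ddot\Psi\ge\dot u^2-4\dot v\dot w+w\dot v^2+(v+\psi'-\psi'')\dot w^2\ge\dot u^2+v\dot w^2+\frac{(w\dot v-2\dot w)^2}{w}>0.
\]
So (ii) holds with $i=a$. Letting $\eps\to0$ in the conclusion of Main Lemma~\ref{lm:max} finishes the proof.
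\end{proof}

Denote the left side of \eqref{eq:conj} by $\Delta$. Since the five partition probabilities sum to $1$,
\begin{equation}\label{eq:Delta}
\Delta=q_0-q_aq_b-q_0\delta.
\end{equation}
If $q_0\le\delta$, then $\Delta\le\delta$ and \eqref{eq:conj} holds. Otherwise $q_0>0$, and Lemma~\ref{lm:entropy} gives
\[
\Delta\le q_0\big(1-e^{-H-w}\big)\le q_0(H+w)\le q_0w(1+v)+q_0\psi(w).
\]
Here $w=\log(1+\delta/q_0)\le\delta/q_0$, which settles the case $\delta=0$. For $\delta>0$ we have $v\le\log(1/q_0)\le\log(1/\delta)$, so the first term is at most $\delta(1+\log(1/\delta))$. The second is at most
\[
q_0\psi\Big(\frac{\delta}{q_0}\Big)=4q_0\log\Big(1+\frac\delta{q_0}\Big)+4\delta\log\frac{q_0+\delta}{\delta}\le4\delta\Big(1+\log\frac1\delta\Big).
\]
Adding the two bounds proves \eqref{eq:conj}.

\subsection{Optimality of the rate}

We use a version of the fan graph from \cite{GPZ}. Take a path $a=x_0,x_1,\dots,x_k=b$, join $c$ to each of $x_1,\dots,x_{k-1}$, and give every edge probability $1/2$. Then $\delta=2\cdot4^{-k}$.

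For $0\le i,j<k$, let $A_i$ be the event that the cluster of $a$ is $\{x_0,\dots,x_i\}$, and $B_j$ the event that the cluster of $b$ is $\{x_{k-j},\dots,x_k\}$. These families partition $I_a$ and $I_b$ respectively, and $\P(A_i)\P(B_j)=4^{-i-j-1}$. The probability $\P(A_i\cap B_j)$ equals this product if $i+j<k-1$, twice this product if $i+j=k-1$, and $0$ if $i+j\ge k$. Since $a|b|c=I_a\cap I_b$,
\[
q_0-q_aq_b\ge k4^{-k}-k\sum_{l\ge k}4^{-l-1}=\frac{k\delta}{3}.
\]
By \eqref{eq:Delta}, $\Delta\ge(k/3-1)\delta$, where $k=\log_4(2/\delta)$. This completes the proof of Theorem~\ref{thm:conj}.
\qed

\section{Open problems}

Let $C_*$ be the least constant for which \eqref{eq:C} holds on all graphs. We have shown that $128/125\le C_*\le7/4$. The half-plane prediction of \cite{SKZ}, applied to bond percolation, would raise the lower bound to $(1.02992\ldots)^2\approx1.0607$.

\begin{question}
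What is $C_*$? Does any graph have a larger ratio than three boundary points of the critical half-plane?
\end{question}

The coordinates of Definition~\ref{def:state} are specific to three vertices, while Theorem~\ref{thm:BHK} is not.

\begin{question}
Is there a version of Main Lemma~\ref{lm:max} for more vertices that gives good explicit constants in the higher-order inequalities of \cite{H2}?
\end{question}

\end{document}
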